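\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclarePairedDelimiter{\norm}{\|}{\|}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\begin{document}

\title{On the low noise risk of misspecified least squares:\\ a proof from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the least squares projection of a noisy vector onto a convex set that need not contain its mean. For locally polyhedral sets, Fang and Guntuboyina showed that the normalized misspecified risk and the normalized excess risk tend, as the noise vanishes, to the statistical dimension of a face of the tangent cone. We give a short, self-contained proof. After rescaling, misspecification acts as a penalty, and both limits follow by comparing the estimator with two feasible points. The argument uses no property of polyhedra, so the theorem holds under a weaker hypothesis. We also discuss what it gives for arbitrary convex sets.
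\end{abstract}

\section{Introduction}

Suppose that we observe
\[
Y = \theta^* + \sigma Z,
\]
where $\theta^* \in \R^n$ is unknown, $\sigma>0$ is the noise level, and $Z$ is a random vector with $\E\norm{Z}^2<\infty$. Given a nonempty closed convex set $\C \subseteq \R^n$, the constrained least squares estimator of $\theta^*$ is
\[
\hat\theta(Y) \coloneqq \Pi_\C(Y) \coloneqq \argmin_{\theta\in\C} \norm{Y-\theta}^2 .
\]
The constrained LASSO, nonnegative least squares and isotonic regression all have this form, with $\C$ a polyhedron.

The low noise behavior of $\hat\theta(Y)$ is described by two objects. The \textit{tangent cone} of $\C$ at a point $\theta_0\in\C$ and the (generalized) \textit{statistical dimension} of a closed convex cone $T$ are
\[
T_\C(\theta_0) \coloneqq \operatorname{cl}\{\alpha(\theta-\theta_0) : \alpha\ge0,\ \theta\in\C\}
\qquad\text{and}\qquad
\delta(T) \coloneqq \E\norm{\Pi_T(Z)}^2 .
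\]
For standard Gaussian $Z$, the latter is the statistical dimension of \citet{amelunxen}. In the \textit{well-specified} setting $\theta^*\in\C$, \citet{oymak} showed that $\sigma^{-2}\E\norm{\hat\theta(Y)-\theta^*}^2$ tends to $\delta(T_\C(\theta^*))$ as $\sigma\downarrow0$.

In the \textit{misspecified} setting $\theta^*\notin\C$, the natural target is $\theta_0\coloneqq\Pi_\C(\theta^*)$. Accuracy is then measured by the \textit{misspecified risk} or by the \textit{excess risk},
\[
M(\hat\theta,\theta^*) \coloneqq \E\norm{\hat\theta(Y)-\theta_0}^2,
\qquad
E(\hat\theta,\theta^*) \coloneqq \E\norm{\hat\theta(Y)-\theta^*}^2-\norm{\theta_0-\theta^*}^2 .
\]
\citet{bellec} bounded both by $\sigma^2\delta(T_\C(\theta_0))$ for centered noise. \citet{fang} found that the low noise limit is governed by a smaller cone. Their main theorem says that, if $\C$ is locally polyhedral at $\theta_0$, then
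\begin{equation}\label{eq:main}
\lim_{\sigma\downarrow0}\frac{1}{\sigma^2}M(\hat\theta,\theta^*)
=\lim_{\sigma\downarrow0}\frac{1}{\sigma^2}E(\hat\theta,\theta^*)
=\delta\bigl(T_\C(\theta_0)\cap(\theta^*-\theta_0)^\perp\bigr).
\end{equation}
They prove this by studying the faces of the tangent cone. Other routes to \eqref{eq:main} are available from the sensitivity analysis of projections, through the differentiability theorem of \citet{mignot} and \citet{haraux} or through Robinson's reduction lemma \cite[Lemma~2E.4]{dontchev}.

The purpose of this paper is to prove \eqref{eq:main} from a single inequality, which says only that $\hat\theta(Y)$ fits $Y$ at least as well as any other point of $\C$. We apply it twice. The first application supplies boundedness and a dominating function, and the second identifies the limit. The difference between the two normalized losses is one of the terms of the inequality, so the excess risk needs no argument of its own. The technique is the classical convergence proof for penalty methods \cite{fiacco}, and the pointwise limit of the rescaled estimator that we meet along the way is the one found by Mignot and Haraux. Our contribution is to see that the penalty argument by itself proves the whole of \eqref{eq:main}.

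The theorem is stated and proved in Section~\ref{sec:main}, after brief preliminaries in Section~\ref{sec:background}. Section~\ref{sec:examples} gives two examples. In Section~\ref{sec:discussion} we compare the proof with the earlier routes and determine when \eqref{eq:main} holds for general $\C$. The appendix concerns only this last question.

\section{Background and Notation}\label{sec:background}

We write $v^\perp\coloneqq\{u\in\R^n:\inner{u,v}=0\}$, and $B_r(0)$ for the closed ball of radius $r$ about the origin. Throughout,
\[
\theta_0\coloneqq\Pi_\C(\theta^*)
\qquad\text{and}\qquad
\K\coloneqq T_\C(\theta_0)\cap(\theta^*-\theta_0)^\perp .
\]
The set $\K$ is a closed convex cone, known in optimization as the \textit{critical cone}.

We need two textbook facts about a nonempty closed convex set $\C$ and a point $x\in\R^n$ \cite{hiriart}. First, $\C$ has exactly one point $\Pi_\C(x)$ nearest to $x$. Second,
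\begin{equation}\label{eq:obtuse}
\inner{x-\Pi_\C(x),\,\theta-\Pi_\C(x)}\le0
\qquad\text{for all }\theta\in\C,
\end{equation}
because the squared distance to $x$ cannot decrease as we move from $\Pi_\C(x)$ toward $\theta$.

\section{Main theorem: low noise limit}\label{sec:main}

The only hypothesis we need is that one can move a short way from $\theta_0$ in any direction of $\K$ without leaving $\C$.

\begin{theorem}[Low noise limit of both risks]\label{thm:main}
Let $\C\subseteq\R^n$ be nonempty, closed and convex, let $\theta^*\in\R^n$, and let $Y=\theta^*+\sigma Z$ with $\E\norm{Z}^2<\infty$. Suppose that
\begin{equation}\label{eq:feasible}
\text{for each } w\in\K,\qquad \theta_0+\sigma w\in\C \quad\text{for all sufficiently small }\sigma>0 .
\end{equation}
Then
\[
\lim_{\sigma\downarrow0}\frac{1}{\sigma^2}M(\hat\theta,\theta^*)
=\lim_{\sigma\downarrow0}\frac{1}{\sigma^2}E(\hat\theta,\theta^*)
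=\delta(\K).
\]
\end{theorem}

This contains Theorem~3.1 of \cite{fang} in full. That theorem has the same conclusion. It assumes in addition that $Z$ has mean zero, and in place of \eqref{eq:feasible} it assumes that $T_\C(\theta_0)$ is polyhedral and that
\begin{equation}\label{eq:local}
T_\C(\theta_0)\cap B_r(0)=(\C-\theta_0)\cap B_r(0)\qquad\text{for some }r>0 .
\end{equation}
Condition \eqref{eq:local} alone gives \eqref{eq:feasible}, since for $w\in\K$ the vector $\sigma w$ belongs to the left-hand side once $\sigma\norm{w}\le r$.

The intuition is as follows. When $\theta_0=0$, minimizing $\norm{Y-\sigma u}^2$ over the points $\sigma u\in\C$ is the same as minimizing
\[
\norm{Z-u}^2-\frac{2}{\sigma}\inner{\theta^*,u}.
\]
The second term is a nonnegative penalty that vanishes on $\K$. Its weight grows as $\sigma\downarrow0$, and in the limit it becomes the constraint $u\in\K$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

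\begin{proof}
Translating $\C$ and $\theta^*$ together changes neither $\K$ nor the risks, so assume $\theta_0=0$. Define
\[
U_\sigma\coloneqq\frac{\hat\theta(Y)}{\sigma}\in T_\C(0),
\qquad
P_\sigma\coloneqq-\frac{2}{\sigma}\inner{\theta^*,U_\sigma}.
\]
Then $P_\sigma\ge0$ by \eqref{eq:obtuse} with $x=\theta^*$, and the definitions of the risks read
\begin{equation}\label{eq:risks}
\frac{1}{\sigma^2}M(\hat\theta,\theta^*)=\E\norm{U_\sigma}^2,
\qquad
\frac{1}{\sigma^2}E(\hat\theta,\theta^*)=\E\bigl[\norm{U_\sigma}^2+P_\sigma\bigr].
\end{equation}
Fix the value of $Z$. If $w\in\K$ and $\sigma w\in\C$, then $\norm{Y-\sigma U_\sigma}^2\le\norm{Y-\sigma w}^2$. Substituting $Y=\theta^*+\sigma Z$, expanding, and using $\inner{\theta^*,w}=0$, we get
\begin{equation}\label{eq:basic}
\norm{Z-U_\sigma}^2+P_\sigma\le\norm{Z-w}^2 .
\end{equation}

First take $w=0$. This gives $\norm{U_\sigma}\le2\norm{Z}$ and $P_\sigma\le\norm{Z}^2$ for all $\sigma$. Thus $U_\sigma$ is bounded and $\inner{\theta^*,U_\sigma}=-\sigma P_\sigma/2\to0$, so every limit point of $U_\sigma$ as $\sigma\downarrow0$ lies in $\K$.

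Now take $w=\Pi_\K(Z)$, which \eqref{eq:feasible} permits for small $\sigma$. By \eqref{eq:basic}, every limit point of $U_\sigma$ is at least as close to $Z$ as the unique nearest point $\Pi_\K(Z)$ of $\K$, and so equals it. Hence $U_\sigma\to\Pi_\K(Z)$, and then \eqref{eq:basic} forces $P_\sigma\to0$.

Both integrands in \eqref{eq:risks} therefore tend to $\norm{\Pi_\K(Z)}^2$ and lie between $0$ and $5\norm{Z}^2$. By dominated convergence, both expectations tend to $\delta(\K)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Polyhedra}

Let $\C=\{\theta:\inner{a_j,\theta}\le b_j,\ j=1,\dots,m\}$ and let $w\in T_\C(\theta_0)$. If the $j$th constraint is tight at $\theta_0$, then $\inner{a_j,w}\le0$, so it holds at $\theta_0+\sigma w$ for every $\sigma>0$. If it is slack at $\theta_0$, then it holds at $\theta_0+\sigma w$ for small $\sigma$. Hence \eqref{eq:feasible} is satisfied for every $\theta^*$. This covers the nonnegative orthant and the monotone cone, for which $\delta(\K)$ is worked out in \cite[Section~4]{fang}.

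\subsection{The positive semidefinite cone}

Identify $\R^n$ with the symmetric $d\times d$ matrices under the trace inner product, where $d\ge2$. Let $\C$ be the positive semidefinite cone, and let $\theta^*$ be negative semidefinite with a kernel of dimension $k$. Then $\theta_0=0$ and $T_\C(0)=\C$. This cone is not polyhedral, but \eqref{eq:feasible} plainly holds.

Here $\K$ consists of the positive semidefinite matrices whose range lies in the kernel of $\theta^*$, and $\Pi_\K(Z)$ is the positive part of the corresponding $k\times k$ block of $Z$. For standard Gaussian $Z$, this block has expected squared norm $k(k+1)/2$, and by symmetry its positive part carries half of that. Both normalized risks therefore tend to $k(k+1)/4$.

\section{Further discussion}\label{sec:discussion}

\subsection{Comparison with earlier arguments}

The proof in Section~\ref{sec:proof} rests on the two facts of Section~\ref{sec:background}, the Bolzano--Weierstrass theorem and dominated convergence. We describe what the other routes known to us require.

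\paragraph{The original proof.}
\citet{fang} construct the largest face of a polyhedral cone inside a supporting hyperplane (their Lemma~A.1). They use it to show that points near $\theta^*$ project into that hyperplane (their Lemma~3.5). They then replace $\C$ locally by its tangent cone, and split each risk according to whether $Y$ is near $\theta^*$. None of these steps occurs in our proof.

\paragraph{The reduction lemma.}
For polyhedra, Robinson's lemma yields the exact identity $\Pi_\C(\theta^*+h)=\theta_0+\Pi_\K(h)$ for small $h$. Together with a separate dominating bound, this implies \eqref{eq:main}. Simplified proofs of the lemma appear in \cite[Lemma~2E.4]{dontchev} and \cite[Theorem~3.1]{hang}. The identity can also be checked quickly on a finite set of generators of $T_\C(\theta_0)$, once the Minkowski--Weyl theorem has provided them. All of these arguments draw on the structure theory of polyhedra. They give more than we do in that case, since we do not obtain the exact identity, but the risk limits do not need it.

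\paragraph{Differentiability of the projection.}
The closest earlier work is that of \citet{mignot} and \citet{haraux}; see \cite{wachsmuth} for a survey and \cite{brunel,alghattas} for recent statistical uses of such derivatives. They show that $\sigma^{-1}(\Pi_\C(\theta^*+\sigma z)-\theta_0)\to\Pi_\K(z)$ for all $z$, provided the directions along which one can stay in $\C$ are dense in $\K$. The plan of bounding this quotient and identifying its limit points comes from that literature. The usual proof bounds the quotient by nonexpansiveness, passes to the limit in the variational inequality for the perturbed projection, and recognizes the result as the variational inequality for $\Pi_\K$.

This gives the limit of $M$, but the excess risk needs two further steps. One must dominate the excess loss. One must also prove $\inner{\theta^*-\theta_0,\hat\theta(Y)-\theta_0}=o(\sigma^2)$, where the derivative gives only $o(\sigma)$; for a general second-order statement of this kind see \cite[Section~2]{christof}. By comparing objective values, we obtain the bound on the quotient, its limit, the second-order estimate and the domination all from \eqref{eq:basic}.

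\subsection{General convex sets}\label{sec:general}

Some hypothesis on $\C$ is needed for \eqref{eq:main}, as the example of the ball in \cite[Proposition~5.1]{fang} shows. Our proof used \eqref{eq:feasible} only to produce the second comparison point, and an approximate one would do. Call $\C$ \textit{flat for $\theta^*$} if for each $w\in\K$ there are vectors $w_\sigma$ such that
\begin{equation}\label{eq:flat}
\theta_0+\sigma w_\sigma\in\C,
\qquad w_\sigma\to w,
\qquad \frac{1}{\sigma}\inner{\theta^*-\theta_0,w_\sigma}\to0
\qquad\text{as }\sigma\downarrow0 .
\end{equation}
The following result, proved in Appendix~\ref{sec:appendix}, shows that this is the exact condition.

\begin{proposition}[General convex sets]\label{prop:general}
Let $\C$ be nonempty, closed and convex, let $\theta^*\in\R^n$, and suppose $\E\norm{Z}^2<\infty$.
\begin{enumerate}
\item[(a)] We always have
$\limsup_{\sigma\downarrow0}\sigma^{-2}M(\hat\theta,\theta^*)
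\le\limsup_{\sigma\downarrow0}\sigma^{-2}E(\hat\theta,\theta^*)\le\delta(\K)$.
\item[(b)] If $\C$ is flat for $\theta^*$, then both normalized risks tend to $\delta(\K)$.
\item[(c)] If the support of $Z$ is $\R^n$ and either normalized risk tends to $\delta(\K)$, then $\C$ is flat for $\theta^*$.
\end{enumerate}
\end{proposition}

When $\theta^*\in\C$, flatness is automatic, because the sets $(\C-\theta_0)/\sigma$ increase to a dense subset of $T_\C(\theta_0)$ as $\sigma\downarrow0$. Part (b) thus includes the limit of \citet{oymak} for all closed convex sets. In the language of variational analysis, flatness says that the second epi-derivative of the indicator function of $\C$ vanishes on $\K$. The deterministic equivalence between second epi-derivatives and derivatives of the projection is known \cite{do,rockafellar,christof}, and parts (b) and (c) are a counterpart for the risks.

\appendix

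\section{Proof of Proposition~\ref{prop:general}}\label{sec:appendix}

We assume $\theta_0=0$, keep the notation of Section~\ref{sec:proof}, and put $W\coloneqq\Pi_\K(Z)$. The choice $w=0$ in \eqref{eq:basic} did not use \eqref{eq:feasible}. So for every $\C$ we have $\norm{U_\sigma}\le2\norm{Z}$ and $0\le P_\sigma\le\norm{Z}^2$, and the limit points of $U_\sigma$ lie in $\K$.

\begin{proof}[Proof of (a)]
The first inequality follows from $P_\sigma\ge0$. For the second, \eqref{eq:obtuse} with $x=Y$ and $\theta=0$ gives $\norm{U_\sigma}^2+P_\sigma/2\le\inner{Z,U_\sigma}$, which rearranges to
\begin{equation}\label{eq:sharp}
\norm{U_\sigma}^2+P_\sigma+\norm{U_\sigma-W}^2\le\norm{W}^2+2\inner{Z-W,U_\sigma}.
\end{equation}
For $u\in\K$, applying \eqref{eq:obtuse} to the set $\K$ with $x=Z$ and $\theta=W+u$ shows that $\inner{Z-W,u}\le0$. Hence the positive part of $\inner{Z-W,U_\sigma}$ tends to zero. It is at most $2\norm{Z}^2$, so dominated convergence yields
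\begin{equation}\label{eq:limsup}
\limsup_{\sigma\downarrow0}\Bigl(\frac{1}{\sigma^2}E(\hat\theta,\theta^*)+\E\norm{U_\sigma-W}^2\Bigr)\le\delta(\K),
\end{equation}
which proves the claim.
\end{proof}

\begin{proof}[Proof of (b)]
Fix the value of $Z$ and take $w_\sigma$ as in \eqref{eq:flat} for $w=W$. Comparing $\hat\theta(Y)$ with $\sigma w_\sigma$ gives
\[
\norm{Z-U_\sigma}^2+P_\sigma\le\norm{Z-w_\sigma}^2-\frac{2}{\sigma}\inner{\theta^*,w_\sigma}=\norm{Z-W}^2+o(1).
\]
The last two paragraphs of Section~\ref{sec:proof} now apply with this inequality in place of \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of (c)]
Since $M\le E$, part (a) shows that $\sigma^{-2}E(\hat\theta,\theta^*)\to\delta(\K)$ in either case. Then $\E\norm{U_\sigma-W}^2\to0$ by \eqref{eq:limsup}. Fix $w\in\K$ and let $w_\sigma\coloneqq\Pi_\C(\theta^*+\sigma w)/\sigma$, so that $\sigma w_\sigma\in\C$. For $\epsilon>0$, the event $A\coloneqq\{\norm{Z-w}\le\epsilon\}$ has positive probability. Projections onto closed convex sets are nonexpansive \cite{hiriart}, so on $A$ we have $\norm{w_\sigma-U_\sigma}\le\epsilon$ and $\norm{W-w}\le\epsilon$. Therefore
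\[
\norm{w_\sigma-w}\le2\epsilon+\Bigl(\frac{\E\norm{U_\sigma-W}^2}{\P(A)}\Bigr)^{1/2}.
\]
Letting $\sigma\downarrow0$ and then $\epsilon\downarrow0$ shows that $w_\sigma\to w$. Finally, \eqref{eq:sharp} holds for every value of $Z$, and at $Z=w$ it gives
\[
0\le-\frac{2}{\sigma}\inner{\theta^*,w_\sigma}\le\norm{w}^2-\norm{w_\sigma}^2\to0 .
\]
This verifies \eqref{eq:flat}.
\end{proof}

\end{document}
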